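# Exchangeable pairs in total variation, and $o(n^{3/2})$ Gaussian entries of a random orthogonal matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Meckes proved a multivariate normal approximation theorem in Wasserstein distance. They deduced that rank $k$ projections of Haar measure on $O(n)$ are nearly Gaussian when $k=o(n)$. We improve both results. First, their hypotheses imply total variation and Hellinger bounds with dimension-free constants and no regularity assumption. Second, the rank can be replaced by a quartic invariant that is usually much smaller. For every set of entries of a Haar orthogonal matrix, we determine the total variation distance to the Gaussian up to absolute constants. In particular, one can choose $k$ entries that are asymptotically independent Gaussians in total variation if and only if $k=o(n^{3/2})$.

## 1. Introduction

We write $|\cdot|$ for the Euclidean (Hilbert–Schmidt) norm of vectors, matrices, operators and tensors, and $\|\cdot\|$ for the operator norm. $Z$ is a standard Gaussian vector, with law $\gamma$. The letters $c,C$ denote positive absolute constants. $\mathcal W_p$ is the Wasserstein distance, and
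$$d_{TV}(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|,\qquad d_H(\mu,\mu')^2=\int\big(\sqrt{d\mu}-\sqrt{d\mu'}\big)^2 .$$
Thus $d_H^2/2\le d_{TV}\le d_H$.

### Known results

Let $X\in\mathbb R^k$ be an integrable random vector and $F$ an integrable random symmetric matrix. Consider the identity
$$\mathbb E\big[\langle X,\nabla f(X)\rangle-\Delta f(X)\big]=\mathbb E\langle F,\nabla^2f(X)\rangle \tag{1}$$
for all smooth $f$ whose derivatives of positive order are bounded. Put $S_p=\big(\mathbb E|\mathbb E[F\mid X]|^p\big)^{1/p}$. The matrix $I+\mathbb E[F\mid X]$ is called a Stein kernel, and $S_2$ is its Stein discrepancy.

Chatterjee and Meckes [CM, Theorem 5] consider vectors $X_\epsilon\to X$ with the same law as $X$. In the case of unit variance, they assume a Lindeberg condition and the $L^1$ limits
$$\frac{\mathbb E[X_\epsilon-X\mid X]}{\lambda(\epsilon)}\to-X,\qquad \frac{\mathbb E[(X_\epsilon-X)(X_\epsilon-X)^T\mid X]}{2\lambda(\epsilon)}\to I+\mathbb E[F\mid X].$$
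Their Taylor expansion of $\mathbb E[f(X_\epsilon)-f(X)]=0$ gives (1), and they deduce $\mathcal W_1(X,Z)\le\mathbb E|F|$. They point out that their method cannot give total variation bounds when $k\ge2$.

Ledoux, Nourdin and Peccati [LNP] proved
$$\mathcal W_2(X,Z)\le S_2,\qquad D\le \tfrac12S_2^2\log\big(1+\mathcal J/S_2^2\big). \tag{2}$$
In the second inequality $X$ has a smooth density, and $D$ and $\mathcal J$ are its entropy and Fisher information relative to $\gamma$. They note that the classical one-dimensional Stein bound on total variation is unavailable in higher dimension. The multivariate total variation bounds of [NPS, LNP, BCP] need additional regularity. The bound of [NPY] is for convex sets and depends on the dimension.

Now let $M$ be Haar distributed on $O(n)$, $n\ge2$, and put $Y=\sqrt n\,M$. Equip $\mathbb M=\mathbb R^{n\times n}$ with $\langle A,B\rangle=\operatorname{tr}A^TB$. For a subspace $V\subset\mathbb M$ with orthonormal basis $A_1,\dots,A_k$, let
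$$X_V=(\langle A_1,Y\rangle,\dots,\langle A_k,Y\rangle).$$
The main application of [CM] (Theorem 12) is $\mathcal W_1(X_V,Z)\le\sqrt2\,k/(n-1)$. By (2), the same bound holds for $\mathcal W_2$.

In total variation, Meckes [Me] obtained the bound $2\sqrt3/(n-1)$ for $k=1$. For $p\times q$ blocks, following [DF, J], Jiang–Ma [JM] and Stewart [St] proved convergence when $pq=o(n)$. Convergence fails when $pq/n\to\sigma>0$ [JM]. All these bounds require $k=o(n)$, and I know of no earlier total variation bound for general $V$. (Jiang [J] also approximates larger blocks, in the much weaker sense of an entrywise coupling.)

### New results

**Theorem 1.** *If (1) holds, then in every dimension*
$$d_{TV}(X,Z)\le\tfrac43S_2,\qquad d_H(X,Z)\le\sqrt5\,S_2 .$$
*If $S_1\le1/2$, then also $d_{TV}(X,Z)\le 2S_1\log\frac{e}{2S_1}$.*

In particular, this holds under the hypotheses of [CM, Theorem 5]. The law of $X$ need not have a density.

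Define
$$\kappa=\kappa(V)=\Big(\sum_{i,j,l,m}\big(\operatorname{tr}A_iA_j^TA_lA_m^T\big)^2\Big)^{1/2}.$$
We show in Section 3 that $\kappa$ does not depend on the basis and that
$$k^2/n^2\le\kappa\le k. \tag{3}$$

**Theorem 2.** *For every subspace $V$ of dimension $k$,*
$$d_{TV}(X_V,Z)\le d_H(X_V,Z)\le C\,\frac{\min\{k,\ \kappa+\log n\}}{n}.$$
*If $\kappa\le n$, the same upper bound holds for $\mathcal W_2(X_V,Z)$. Moreover, $d_{TV}(X_V,Z)\le 2k/(n-1)$.*

Let $\mathcal E\subset\{1,\dots,n\}^2$ be nonempty and let $V$ be spanned by the corresponding matrix units. Then $X_V$ is $Y_{\mathcal E}=(Y_{ab})_{(a,b)\in\mathcal E}$, and $\kappa^2$ counts the rectangles in $\mathcal E$, including degenerate ones:
$$\kappa^2=\#\{(a,b,c,d):\ (a,b),(a,d),(c,b),(c,d)\in\mathcal E\}.$$

**Theorem 3.** *For every nonempty set of entries,*
$$c\min\{1,\kappa/n\}\le d_{TV}(Y_{\mathcal E},Z)\le C\min\{1,\kappa/n\},$$
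*and $d_{TV}(Y_{\mathcal E},Z)\ge1-Cn^2/\kappa^2$.*

A $p\times q$ block has $\kappa=pq$, so this contains the total variation theorems of [JM, St], with the sharp rate. For the whole diagonal, the distance has order $n^{-1/2}$.

**Corollary 4.** *There are sets $\mathcal E_n$ of $k_n$ entries with $d_{TV}(Y_{\mathcal E_n},Z)\to0$ if and only if $k_n=o(n^{3/2})$. In that range, the distance tends to zero in probability both for a uniformly chosen set of $k_n$ entries and for a uniformly chosen subspace of dimension $k_n$.*

Theorem 1 also upgrades the unitary bound $Ck/n$ of [CM, Theorem 13] to total variation, because the proof there bounds $S_2$. The refinement by $\kappa$ is proved here only for $O(n)$, and the matching lower bound only for sets of entries.

### Method

Theorem 1 uses an obstacle problem. This idea comes from the dimension-free weak-type Riesz transform bound of Ouyang, Spector and Stockdale [OSS], which Chen, Chewi, Lu and Zhang [CCLZ] adapted to the second-order Gaussian Riesz transform. We use a matrix-valued obstacle problem for the adjoint of that transform.

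For Theorem 2, the point is that $\mathbb E[F\mid X_V]$ can be much smaller than $F$. We reveal a little more of $Y$ through a Gaussian channel, in the spirit of the pinning lemma and stochastic localization [El]. This bounds one Stein discrepancy by a main term plus a small multiple of another Stein discrepancy, and we iterate. Four-cycle counts also govern the Gaussian approximation of masked Wishart matrices [BBH].

## 2. Proof of Theorem 1

Integrals in this section are with respect to $\gamma$. Let $N=-\Delta+x\cdot\nabla$ and $T=\nabla^2N^{-1}$, with $T1=0$. On the $m$th Hermite chaos, $\int|\nabla^2f|^2=m(m-1)\int f^2$. So $T$ is a contraction from $L^2(\gamma)$ to the space of square-integrable symmetric matrix fields. Every function in the range of $T^*$ has mean zero. Also $(N+2)Tg=\nabla^2g$ for $g\in C_c^\infty$.

**Lemma 5.** *Let $G$ be a square-integrable symmetric matrix field and let $\lambda>0$. There are a symmetric matrix field $B$ and a set $\Omega$ such that $|B|\le\lambda$ a.e. and*
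$$|B|=\lambda\ \text{ on }\Omega,\qquad T^*G=T^*B\ \text{ a.e. on }\Omega^c,\qquad \int|B|^2\le\int\langle B,G\rangle .$$

*Proof.* Let $U$ minimize the coercive convex functional
$$\int\Big(\tfrac12|\nabla U|^2+|U|^2+\lambda|U|-\langle G,U\rangle\Big)$$
over symmetric matrix fields in $W^{1,2}(\gamma)$. Put $\Omega=\{U\ne0\}$. Since $\int|U|$ is continuous on $L^2$, the subdifferential sum rule gives
$$G=(N+2)U+B,\qquad |B|\le\lambda,\qquad B=\lambda U/|U|\ \text{ on }\Omega .$$
In particular $NU\in L^2$, so $U\in W^{2,2}_{loc}$. The gradient of a Sobolev function vanishes a.e. on its zero set. Applying this twice gives $\nabla U=0$ and $\nabla^2U=0$ a.e. on $\Omega^c$. Hence $B=G$ a.e. there.

Testing against $C_c^\infty$ functions shows that
$$T^*(N+2)U=\sum_{i,j}(x_i-\partial_i)(x_j-\partial_j)U_{ij}.$$
This also vanishes a.e. on $\Omega^c$.

Finally, test the equation against $U_\delta=U/\sqrt{|U|^2+\delta^2}$. The map $U\mapsto U_\delta$ is Lipschitz and monotone, so $\int\langle G-B,U_\delta\rangle\ge0$. Letting $\delta\to0$ gives $\int_\Omega\langle G-B,B\rangle\ge0$. ∎

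**Regularization.** Replace $F$ by $\mathbb E[F\mid X]$ and fix $t>0$. Let $p_t$ be the kernel of $e^{-tN}$ with respect to $\gamma$. With $Z$ independent of $X$, the vector $X_t=e^{-t}X+\sqrt{1-e^{-2t}}Z$ has density $\rho=\mathbb E\,p_t(X,\cdot)$ with respect to $\gamma$. Both distances are weakly lower semicontinuous, so it suffices to prove the bounds for $X_t$.

Define
$$G=e^{-2t}\,\mathbb E[F\,p_t(X,\cdot)],\qquad G_R=e^{-2t}\,\mathbb E[F\,1_{|X|\le R}\,p_t(X,\cdot)].$$
Then $\int|G|\le S_1$ and, by Cauchy–Schwarz, $\int|G|^2/\rho\le S_2^2$. Moreover $G_R\in L^2$, and $G_R\to G$ in $L^1$ as $R\to\infty$.

For $g\in C_c^\infty$, apply (1) to $f=\int_t^\infty(e^{-sN}g-\int g)\,ds$. We have $\nabla^2f=e^{-2t}e^{-tN}Tg$, and Mehler's formula gives $|\nabla^2f|\le C_{t,k}\sup|g|$. Therefore
$$\Big|\int g\,(\rho-1-T^*G_R)\Big|=\big|\mathbb E\,1_{|X|>R}\langle F,\nabla^2f(X)\rangle\big|\le C_{t,k}\sup|g|\ \mathbb E\,1_{|X|>R}|F| .$$
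So $T^*G_R\to\rho-1$ in $L^1$.

Apply Lemma 5 to $G_R$, and set $v=T^*B$ and $b^2=\int|B|^2$. Then
$$\int v=0,\qquad \int v^2\le b^2,\qquad \gamma(\Omega)\le b^2/\lambda^2 .$$
The function $T^*G_R-v$ has mean zero and vanishes off $\Omega$. Hence, as $R\to\infty$,
$$\int_{\Omega^c}|\rho-1-v|=o(1),\qquad \int h\rho=\int h(1+v)+o(1)\sup|h| \tag{4}$$
uniformly over bounded $h$ that are constant on $\Omega$.

**The $S_2$ bounds.** Assume $S_2<\infty$. The function $h=|B|^2$ is constant on $\Omega$, so
$$\int|B|^2\rho\le b^2+\lambda\int|B||v|+o(1)\le(1+\lambda)b^2+o(1).$$
It follows that
$$b^2\le\int|B||G|+o(1)\le S_2\Big(\int|B|^2\rho\Big)^{1/2}+o(1)\le\sqrt{1+\lambda}\,S_2\,b+o(1).$$
Take $\lambda=3$, so that $b\le2S_2+o(1)$. By (4),
$$d_{TV}(X_t,Z)=\int(1-\rho)_+\le\gamma(\Omega)+\tfrac12\int|v|+o(1)\le\tfrac49S_2^2+S_2+o(1).$$
This gives the bound $\frac43S_2$ when $S_2\le\frac34$. Otherwise that bound is trivial.

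For the Hellinger distance, use $(\sqrt\rho-1)^2\le\rho+1$ on $\Omega$. On $\Omega^c$, use $(\sqrt\rho-1)^2\le\phi(\rho-1)$, where $\phi(x)=\min\{x^2,|x|\}$ is Lipschitz. By (4) and $v\le v^2+\frac14$,
$$d_H(X_t,Z)^2\le\int_{\Omega^c}v^2+\int_\Omega(2+v)+o(1)\le b^2+\tfrac94\gamma(\Omega)+o(1)\le5S_2^2+o(1).$$

**The $S_1$ bound.** For any $\lambda>0$ we have $b^2\le\lambda S_1+o(1)$ and
$$\gamma(|T^*G_R|>\lambda)\le\gamma(\Omega)+\gamma(|v|>\lambda)\le2b^2/\lambda^2 .$$
Thus $\gamma(|\rho-1|>\lambda)\le2S_1/\lambda$, and
$$\int(1-\rho)_+\le\int_0^1\min\{1,2S_1/\lambda\}\,d\lambda=2S_1\log\frac e{2S_1}.\qquad∎$$

## 3. Preliminaries on Haar measure

Let $E_\alpha$ run over the matrix units of $\mathbb M$. We write $I_n$ for the identity matrix, $I$ for the identity operator on $\mathbb M$, and $A\otimes B$ for the operator $H\mapsto\langle B,H\rangle A$. We have $\mathbb EY=0$ and $\mathbb E\,Y\otimes Y=I$.

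Define a linear map $Q\mapsto Q^\Gamma$ on operators by $(A\otimes B)^\Gamma H=AH^TB$. In coordinates, $(Q^\Gamma)_{ad,cb}=Q_{ab,cd}$. Thus $\Gamma$ preserves $|\cdot|$, commutes with taking adjoints, and fixes $I$.

### The Stein kernel

For smooth $\phi:\mathbb M\to\mathbb M$,
$$\mathbb E\langle Y,\phi(Y)\rangle=\mathbb E\langle\tau,\nabla\phi(Y)\rangle,\qquad \tau=I-\frac{(Y\otimes Y-I)^\Gamma}{n-1}. \tag{5}$$
This is the identity behind the exchangeable pair of [CM]. To check it, let $O$ run over the matrices $E_{ab}-E_{ba}$ with $a<b$. Invariance under $Y\mapsto e^{sO}Y$, applied to $f(Y)\langle B,OY\rangle$, gives
$$\mathbb E\big[\langle\nabla f,OY\rangle\langle B,OY\rangle+f\,\langle B,O^2Y\rangle\big]=0.$$
Now sum over $O$, using $\sum O^2=-(n-1)I_n$ and $\sum\langle B,OY\rangle OY=nB-YB^TY$.

Hence $X_V$ satisfies (1) with $F$ the compression of $\tau-I$ to $V$:
$$F_{ij}=\frac{\delta_{ij}-\langle A_i,YA_j^TY\rangle}{n-1}. \tag{6}$$
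The proof of [CM, Theorem 12] shows $\mathbb E|F|^2\le2k^2/(n-1)^2$. (With an unspecified constant, this also follows from (9) below.) Theorem 1 and (2) give
$$d_{TV}(X_V,Z)\le\frac{2k}{n-1},\qquad d_H(X_V,Z)+\mathcal W_2(X_V,Z)\le\frac{Ck}n. \tag{7}$$

### Noisy projections

For an operator $0\preceq P\preceq I$ on $\mathbb M$, let
$$\xi_P=P^{1/2}Y+(I-P)^{1/2}\mathsf G,$$
where $\mathsf G$ is an independent standard Gaussian matrix. This vector is centered and has identity covariance. By (5) and Gaussian integration by parts, it satisfies (1) with $F=P^{1/2}(\tau-I)P^{1/2}$. Let $S(P)$ be the corresponding $S_2$, and let $D(P)$ be the relative entropy of $\xi_P$ with respect to $\gamma$.

For $P\prec I$, put $\Lambda(P)=P(I-P)^{-1}$. Then $\xi_P$ has a smooth density, with score $-\mathbb E[(I-P)^{-1/2}\mathsf G\mid\xi_P]$. So its relative Fisher information is at most $\operatorname{tr}(I-P)^{-1}-n^2=\operatorname{tr}\Lambda(P)$. Since $x\log(1+\mathcal J/x)$ increases with $x$, (2) yields
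$$D(P)\le C\big(S(P)^2+n^{-2}\big)\log n\qquad\text{if }\|\Lambda(P)\|\le2n^{10}. \tag{8}$$

### Moment bounds

Part (a) of the next lemma follows the argument of Huang and Tropp [HT].

**Lemma 6.** *Let $n\ge5$ and $\xi=\xi_P$. Let $f$ be a polynomial on $\mathbb M$ of degree $d\le4$.*

*(a) If $f$ takes values in the symmetric matrices of any size, and $p\in\{2,6,10,\dots\}$, then*
$$\mathbb E\operatorname{tr}\big(f(\xi)-\mathbb Ef(\xi)\big)^p\le C_p\,\mathbb E\operatorname{tr}\mathcal V(\xi)^{p/2},\qquad \mathcal V=\sum_\alpha(\partial_\alpha f)^2 .$$

*(b) If $f$ takes values in a Euclidean space and $\mathbb E\nabla^jf(\xi)=0$ for $0\le j<d$, then $\|f(\xi)\|_{L^p}\le C_p|\nabla^df|$ for all $p<\infty$.*

*Proof.* (a) Condition on $\det M$. This does not change $\mathbb Ef(\xi)$, because a monomial of degree at most four misses some row of $M$, and the sign of that row can be flipped. The Poincaré constant of $SO(n)$ is at most $4/(n-2)$ [Me2, Chapter 5]. So each conditional law of $\xi$ satisfies a Poincaré inequality with an absolute constant.

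Let $\xi'$ be a conditionally independent copy of $\xi$. Put $g=f(\xi)-f(\xi')$ and $m=p/2$. Since $m$ is odd, $\mathbb Eg^m=0$. Diagonalizing $g$ and using
$$\Big(\frac{x^m-y^m}{x-y}\Big)^2\le\frac{m^2}2\,(x^{2m-2}+y^{2m-2})$$
gives $|\partial(g^m)|^2\le m^2\operatorname{tr}\big(g^{p-2}(\partial g)^2\big)$ for each partial derivative $\partial$. The Poincaré inequality for $(\xi,\xi')$, applied to the entries of $g^m$, now gives
$$\mathbb E\operatorname{tr}g^p\le C_p\,\mathbb E\operatorname{tr}\big(g^{p-2}\mathcal V(\xi)\big).$$
Hölder's and Jensen's inequalities finish the proof.

(b) It suffices to treat $p$ as in (a). For scalar $f$, part (a) and Minkowski's inequality give $\|f\|_{L^p}^2\le C_p\sum_\alpha\|\partial_\alpha f\|_{L^p}^2$. Iterate this $d$ times. For vector-valued $f$, use $\|f\|_{L^p}^2\le\sum_i\|f_i\|_{L^p}^2$. ∎

In particular, for vectors $h_{\alpha\beta}$ in any Euclidean space,
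$$\Big\|\sum_{\alpha,\beta}(\xi_\alpha\xi_\beta-\delta_{\alpha\beta})h_{\alpha\beta}\Big\|_{L^p}\le C_p\Big(\sum_{\alpha,\beta}|h_{\alpha\beta}|^2\Big)^{1/2}. \tag{9}$$

### The quartic norm

Write an operator $P\succeq0$ as $\sum_iA_i\otimes A_i$, with the $A_i$ not necessarily orthonormal. Put
$$\Phi_P(H)=\sum_iA_iHA_i^T .$$
This operator depends only on $P$, and linearly so. Let $\nu(P)$ be its Schatten $4$-norm. The map $H\mapsto AHA^T$ has trace $(\operatorname{tr}A)^2$, so
$$\nu(P)^4=\operatorname{tr}(\Phi_P\Phi_P^*)^2=\sum_{i,j,l,m}\big(\operatorname{tr}A_iA_j^TA_lA_m^T\big)^2. \tag{10}$$
Thus $\nu$ is homogeneous and subadditive, and (10) shows that it is monotone for $\preceq$. Since $\|\Phi_P\|\le\nu(P)$,
$$|\Phi_P(I_n)|,\ |\Phi_P^*(I_n)|\le\sqrt n\,\nu(P),\qquad \operatorname{tr}P=\operatorname{tr}\Phi_P(I_n)\le n\,\nu(P). \tag{11}$$
For the orthogonal projection $P_V$ onto $V$, we have $\nu(P_V)^2=\kappa$ and $|\Phi_{P_V}|^2=k$. Together with (11), this proves (3).

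## 4. A recursion for the Stein discrepancy

Fix $0\preceq P\prec I$ and an operator $0\prec K\preceq I$. For $0\le u\le1$, define $P_u$ by $\Lambda(P_u)=\Lambda(P)+uK$. Then $P_u$ increases with $u$. For $\xi=\xi_{P_u}$, put
$$\ell=P_u^{1/2}\xi,\qquad r=\mathbb E[Y\mid\xi]-\ell,\qquad \Upsilon=\operatorname{Cov}(Y\mid\xi)-(I-P_u).$$
If $Y$ were Gaussian, $r$ and $\Upsilon$ would vanish.

**Lemma 7.** *For some $u\in(0,1)$,*
$$\mathbb E\langle r,Kr\rangle+\mathbb E|K^{1/2}\Upsilon K^{1/2}|^2\le16\,D(P_1).$$

*Proof.* Write $\Lambda_u=\Lambda(P_u)$, $R_u=(I+\Lambda_u)^{-1}=I-P_u$ and $\Sigma_u=\operatorname{Cov}(Y\mid\xi)$. Let $\mathcal I(u)$ be the mutual information between $Y$ and $\Lambda_u^{1/2}Y+\mathsf G=R_u^{-1/2}\xi$. We use the standard derivative formulas for Gaussian channels [PV, PP]:
$$\mathcal I'(u)=\tfrac12\mathbb E\operatorname{tr}(K\Sigma_u),\qquad \mathcal I''(u)=-\tfrac12\mathbb E\operatorname{tr}(K\Sigma_uK\Sigma_u).$$
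Since $\xi$ has identity covariance, $D(P_u)=\frac12\log\det(I+\Lambda_u)-\mathcal I(u)$. Also $Y-\ell$ has covariance $R_u$, so $\mathbb E\Upsilon=-\mathbb E\,r\otimes r$.

Call the two terms in the lemma $e(u)$ and $h(u)$. Then $e(u)=2\frac d{du}D(P_u)$, so $\int_0^1e\le2D(P_1)$. Since $KR_uK\preceq K$,
$$e'(u)=\mathbb E\operatorname{tr}(K\Sigma_u)^2-\operatorname{tr}(KR_u)^2=h(u)-2\,\mathbb E\langle r,KR_uKr\rangle\ge h(u)-2e(u).$$
Integrating by parts and using $e\ge0$ gives
$$\int_0^1(1-u)(h+e)\,du\le\int_0^1(1-u)(e'+3e)\,du\le4\int_0^1e\,du\le8D(P_1).$$
The lemma follows because $\int_0^1(1-u)\,du=\frac12$. ∎

From now on, $L=n^{1/100}$.

**Proposition 8.** *Let $n$ be sufficiently large. Suppose $0\preceq P\prec I$ and $\max\{1,\nu(P)\}\le q\le L\sqrt n$. Then there is $0\preceq P^+\prec I$ with $\nu(P^+)\le7q$, $\Lambda(P^+)\preceq\Lambda(P)+I$, and*
$$S(P)^2\le C\,\frac{q^4}{n^2}+C\big(L^{-1}+q^{-2}\big)D(P^+).$$

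*Proof.* Write $P=\sum A_i\otimes A_i$, and define $\mathcal Q(Q)=P^{1/2}Q^\Gamma P^{1/2}$. Then $|\mathcal Q(Q)|\le|Q|$. For $U,U'\in\mathbb M$, since $P\preceq I$,
$$|\mathcal Q(U\otimes U')|^2=\sum_{i,j}\langle A_i,UA_j^TU'\rangle^2\le\sum_j|UA_j^TU'|^2=\big\langle U^TU,\Phi_P^*(U'U'^T)\big\rangle. \tag{12}$$

**Step 1: choice of $K$.** On the space of symmetric matrices, take a singular value decomposition $\Phi_P^*=\sum_j\sigma_jH_j\otimes H_j'$. Since $\sum\sigma_j^4\le q^4$, at most $L^{12}$ indices have $\sigma_j>qL^{-3}$. Let $W_0$ be the sum of $(H_j^2)^{1/2}$ over these indices. Then $W_0\succeq0$ and $|W_0|\le L^{12}$. Separating the small and large singular values in (12) gives
$$|\mathcal Q(U\otimes U')|^2\le q\,|U'U'^T|\,\Big(L^{-3}|U^TU|+\langle U^TU,W_0\rangle\Big). \tag{13}$$

Let $K$ be right multiplication by
$$W=\frac qn\big(I_n+L^4n^{1/4}W_0\big).$$
For large $n$ we have $\frac qnI\preceq K\preceq I$, because $\|W\|\le Ln^{-1/2}+L^{17}n^{-1/4}$. Also $\Phi_K(H)=\operatorname{tr}(WH)I_n$, so $\nu(K)=\sqrt n\,|W|\le2q$.

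Set $P^+=P_1$. With $R=I-P$, the inequality $(R^{-1}+K)^{-1}\succeq R-RKR$ gives
$$P^+\preceq P+RKR\preceq P+2K+2PKP\preceq3P+2K.$$
Hence $\nu(P^+)\le7q$.

Choose $u$ by Lemma 7, and write $P'=P_u$ and $\xi=\xi_{P'}$. Then $\nu(P')\le7q$ and
$$\mathbb E\langle r,Kr\rangle\le16D(P^+),\qquad \mathbb E|\Upsilon|^2\le16\,\frac{n^2}{q^2}D(P^+). \tag{14}$$

**Step 2: conditioning on $\xi$.** Let $J=P^{1/2}P'^{-1/2}$, which is a contraction, and let $\mathsf G'$ be an independent Gaussian matrix. The pair $(Y,\ J\xi+(I-JJ^*)^{1/2}\mathsf G')$ has the law of $(Y,\xi_P)$. By Jensen's inequality,
$$(n-1)^2S(P)^2\le\mathbb E|\Theta|^2,\qquad \Theta=\mathcal Q\big(\mathbb E[Y\otimes Y\mid\xi]-I\big).$$
With $\Theta_0=\mathcal Q(\ell\otimes\ell-P')$, we have
$$\Theta=\Theta_0+\mathcal Q(\Upsilon)+\mathcal Q(r\otimes\ell)+\mathcal Q(r\otimes\ell)^*+\mathcal Q(r\otimes r). \tag{15}$$

**Step 3: three applications of (9).** Put $B_\alpha=P'^{1/2}E_\alpha$, so that $\ell=\sum\xi_\alpha B_\alpha$ and $P'=\sum B_\alpha\otimes B_\alpha$. First, by (9) and (10),
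$$\mathbb E|\Theta_0|^2\le C\sum_{i,j,\alpha,\beta}\big(\operatorname{tr}A_i^TB_\alpha A_j^TB_\beta\big)^2\le C\nu(P+P')^4\le Cq^4. \tag{16}$$

Second, $\mathbb E\,\ell\ell^T=\Phi_{P'}(I_n)$ and $\sum_{\alpha,\beta}|B_\alpha B_\beta^T|^2=|\Phi_{P'}^*(I_n)|^2$. So (9) and (11) give
$$\|\ell\ell^T\|_{L^p}\le C_p\sqrt n\,q\le C_pLn .$$

Third, $\sum_{\alpha,\beta}|\mathcal Q(E_\alpha\otimes E_\beta)|^2=(\operatorname{tr}P)^2$. So Jensen's inequality, (9) applied to $Y$, and (11) give $\|\Theta\|_{L^p}\le C_pnq$.

By Markov's inequality with $p=400$, the event
$$\mathcal G=\{|\Theta|\le Lnq,\ \ |\ell\ell^T|\le L^2n\}$$
has probability at least $1-Cn^{-4}$. Since $|Y\otimes Y-I|\le n^2$, we always have $|\Theta|\le n^2$. Therefore
$$\mathbb E\,|\Theta|^21_{\mathcal G^c}\le C. \tag{17}$$

**Step 4: a pointwise bound.** We claim that on $\mathcal G$,
$$|\Theta|^2\le C\big(|\Theta_0|^2+|\Upsilon|^2+L^{-1}n^2\langle r,Kr\rangle\big). \tag{18}$$
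By the definition of $K$,
$$L^{-1}n^2\langle r,Kr\rangle=L^{-1}nq\,|r|^2+L^3n^{5/4}q\,\langle r^Tr,W_0\rangle .$$
If $|r|^2>L^3nq$, then $|\Theta|^2\le L^2n^2q^2\le L^{-1}nq|r|^2$, and (18) holds.

Otherwise $|r|\le L^2n^{3/4}$. Since $\|\mathbb E[Y\mid\xi]\|\le\sqrt n$ and $\|\ell\|\le L\sqrt n$, we also have $\|r\|\le2L\sqrt n$. Using $|r^Tr|=|rr^T|\le\|r\|\,|r|$, we find, for both $U'=\ell$ and $U'=r$,
$$|U'U'^T|\,|r^Tr|\le4L^2n\,|r|^2,\qquad |U'U'^T|\le2L^3n^{5/4}.$$
So (13) gives $|\mathcal Q(r\otimes U')|^2\le4L^{-1}n^2\langle r,Kr\rangle$ in both cases. With (15), this proves (18).

Taking expectations in (18) and using (14), (16) and (17) completes the proof. ∎

**Proposition 9.** *Let $n$ be sufficiently large, $\kappa(V)\le n$ and $\epsilon=n^{-5}$. Then*
$$S\big((1+\epsilon^2)^{-1}P_V\big)\le C\,\frac{\kappa+\log n}n .$$

*Proof.* Let $P^{(0)}=(1+\epsilon^2)^{-1}P_V$, so that $\|\Lambda(P^{(0)})\|=n^{10}$. For an absolute constant $C_1$ to be chosen, put
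$$q_0^2=\max\{\kappa,C_1\log n\},\qquad q_j=7^jq_0,\qquad m=\lceil\log_7L\rceil .$$
For large $n$ we have $q_0\le\sqrt n$, so $q_j\le L\sqrt n$ for $j<m$. Proposition 8 therefore produces $P^{(1)},\dots,P^{(m)}$ with $\nu(P^{(j)})\le q_j$ and $\|\Lambda(P^{(j)})\|\le n^{10}+j$.

Put $s_j=n^2S(P^{(j)})^2$. By Proposition 8 and (8),
$$s_j\le Cq_j^4+C\,(L^{-1}+q_0^{-2})(\log n)\,(1+s_{j+1}),$$
where $C$ does not depend on $C_1$. Take $C_1$, and then $n$, so large that the coefficient of $1+s_{j+1}$ is at most $7^{-400}$. Iterating gives
$$s_0\le Cq_0^4\sum_{j\ge0}7^{-396j}+7^{-400m}s_m .$$
Finally $7^{-400m}\le L^{-400}=n^{-4}$, and $s_m\le Cn^4$ because $|\tau-I|\le Cn$. So $s_0\le Cq_0^4$. ∎

## 5. Proof of Theorem 2

By (7), only the bounds involving $\kappa$ remain. We may assume that $n$ is large and $\kappa\le n$. Write $X=X_V$, identify $V$ with $\mathbb R^k$, and let $F=F(Y)$ be given by (6). To remove the noise in Proposition 9, we first show that $I+F$ is usually well conditioned.

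**Lemma 10.** $\mathbb E\operatorname{tr}F^6\le C\kappa^2/n^2$.

*Proof.* We have $\mathbb EF=0$ and
$$-(n-1)\partial_\alpha F=g_\alpha+g_\alpha^T,\qquad (g_\alpha)_{ij}=\langle E_\alpha,A_iY^TA_j\rangle .$$
Let $h_1=\sum_\alpha g_\alpha g_\alpha^T$ and $h_2=\sum_\alpha g_\alpha^Tg_\alpha$. Since $(g+g^T)^2\preceq2(gg^T+g^Tg)$, Lemma 6(a) gives
$$\mathbb E\operatorname{tr}F^6\le Cn^{-6}\,\mathbb E\big(\operatorname{tr}h_1^3+\operatorname{tr}h_2^3\big).$$

Put $R=\Phi_{P_V}(I_n)^{1/2}$. Then $h_1=\mathcal B(Y)^*\mathcal B(Y)$, where $\mathcal B(Y):\mathbb R^k\to\mathbb M$ sends the $i$th basis vector to $A_iY^TR$. Direct summation gives
$$\sum_\alpha\mathcal B(E_\alpha)^*\mathcal B(E_\alpha)=kI_k,\qquad \sum_\alpha\mathcal B(E_\alpha)\mathcal B(E_\alpha)^*:\ H\mapsto R^2HR^2 .$$
Apply Lemma 6(a) to the linear function $\begin{pmatrix}0&\mathcal B^*\\ \mathcal B&0\end{pmatrix}$. Using (3), (11) and $\kappa\le n$, we get
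$$\mathbb E\operatorname{tr}h_1^3\le C\big(k^4+(\operatorname{tr}R^6)^2\big)\le C\big(n^4\kappa^2+(n\kappa)^3\big)\le Cn^4\kappa^2 .$$
Transposing $Y$ and all the $A_i$ gives the same bound for $h_2$. ∎

Next we use a localized integration by parts, of the kind standard in Malliavin calculus (compare [BCP]). Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals $1$ on $[0,2^{-7}]$ and $0$ on $[2^{-6},\infty)$. Put $\chi=\chi_0(\operatorname{tr}F^6)$. On the support of $\chi$ we have $\|F\|\le\frac12$. By Lemma 10, $\mathbb E(1-\chi)\le C\kappa^2/n^2$.

For a unit vector $v\in V$, define the smooth field $w=\chi\,(I+F)^{-1}v$ on $\mathbb M$, with values in $V$. Then $|w|\le2$. Since $|Y|=n$, we have $|\partial_\alpha F(Y)|\le2n/(n-1)$. On the support of $\chi$ we also have $|F^5|\le1$. Hence $|\partial_\alpha w(Y)|\le C$, and $|\nabla w(Y)|\le Cn$.

For $\psi\in C_c^\infty(V)$, apply (5) to $\phi(y)=\psi(P_Vy)\,w(y)$. Since $\langle w,\tau\nabla\psi\rangle=\chi\,\partial_v\psi$ and $|\tau|\le Cn$,
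$$\big|\mathbb E\,\chi\,\partial_v\psi(X)\big|=\big|\mathbb E\,\psi(X)\big(\langle Y,w\rangle-\langle\tau,\nabla w\rangle\big)\big|\le Cn^2\sup|\psi| .$$
Apply this to translates of $\psi$ and integrate along segments. For $\epsilon=n^{-5}$ and $Z$ independent of $Y$, we obtain
$$d_{TV}(X,X+\epsilon Z)\le\mathbb E(1-\chi)+Cn^2\epsilon\,\mathbb E|Z|\le C\,\frac{\kappa^2+1}{n^2}.$$
Thus $d_H(X,X+\epsilon Z)\le C(\kappa+1)/n$.

The vector $X^\epsilon=(X+\epsilon Z)/\sqrt{1+\epsilon^2}$ has the law of the $V$-component of $\xi_{P^{(0)}}$. Proposition 9, Theorem 1 and (2) give
$$d_H(X^\epsilon,Z)+\mathcal W_2(X^\epsilon,Z)\le C\,\frac{\kappa+\log n}n .$$
Also $\mathcal W_2(X,X^\epsilon)\le Cn\epsilon$. Theorem 1 with $F=\epsilon^2I_k$ gives $d_H(\sqrt{1+\epsilon^2}Z,Z)\le Cn\epsilon^2$. The triangle inequality and the scale invariance of $d_H$ finish the proof. ∎

## 6. Sets of entries

Let $X=Y_{\mathcal E}$ and $k=|\mathcal E|$. Counting degenerate rectangles shows $\kappa^2\ge k$. We use the following consequence of Cauchy–Schwarz:
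$$\int|g|\,d|\mu-\mu'|\le d_H(\mu,\mu')\Big(2\int g^2\,d(\mu+\mu')\Big)^{1/2}. \tag{19}$$

### Proof of Theorem 3

We may assume that $n$ is large. Only finitely many cases are omitted, and in each of them $X$ is bounded, so the distance is positive.

**Upper bound.** We prove
$$d_H(X,Z)\le C\kappa/n. \tag{20}$$
If $k>n^{1/4}$, then $\kappa\ge n^{1/8}$, and (20) follows from Theorem 2.

Suppose $k\le n^{1/4}$. By (6), the entry of $-(n-1)F$ indexed by $(a,b),(c,d)\in\mathcal E$ is
$$Q=Y_{ad}Y_{cb}-\delta_{ac}\delta_{bd},$$
and $\mathbb EQ^4\le C$. For exactly $\kappa^2$ of these entries, both $(a,d)$ and $(c,b)$ belong to $\mathcal E$.

For any other entry, the positions $(a,d)$ and $(c,b)$ are distinct and at least one lies outside $\mathcal E$. Put $h(X)=\mathbb E[Q\mid X]$. The function $Q\operatorname{sgn}h(X)$ depends on at most $k+2$ entries, and it has mean zero if those entries are replaced by independent standard Gaussians. So (7) and (19) give $\mathbb E|h|\le Ck/n$. By Hölder's inequality,
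$$\mathbb Eh^2\le(\mathbb E|h|)^{2/3}(\mathbb Eh^4)^{1/3}\le C(k/n)^{2/3}.$$
Summing over all entries,
$$(n-1)^2S_2^2\le C\kappa^2+Ck^2(k/n)^{2/3}\le C\kappa^2 .$$
Theorem 1 now gives (20).

**Lower bound.** The fourth moments of Haar measure [CM, Lemma 9] give
$$\mathbb E\langle B,Y\rangle^4-3|B|^4=\frac{6}{(n-1)(n+2)}\Big(|B|^4-n\operatorname{tr}(BB^TBB^T)\Big).$$
Let $\mathcal C$ be the fourth cumulant tensor of $X$, and put $\beta=|\mathcal C|$. Then $\mathcal C$ is the symmetrization of
$$\frac{6}{(n-1)(n+2)}\big(\delta_{ij}\delta_{lm}-n\,t_{ijlm}\big),\qquad t_{ijlm}=\operatorname{tr}A_iA_j^TA_lA_m^T .$$
The $A_i$ are matrix units, so $t$ has nonnegative entries. Its symmetrization therefore has norm at least $\kappa/\sqrt{24}$. The tensor $\delta_{ij}\delta_{lm}$ has norm $k$. From $k\le\kappa^2$ and $k\le n\sqrt\kappa$ we get $k\le n^{2/3}\kappa$. Hence, for large $n$,
$$\beta\ge c\,\kappa/n .$$

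Let $g(x)=\beta^{-1}\langle\mathcal C,\mathrm{He}_4(x)\rangle$, where $\mathrm{He}_j$ is the Hermite tensor of order $j$. Since $X$ is symmetric with identity covariance, $\mathbb E\,\mathrm{He}_j(X)=0$ for $j=1,2,3$, and $\mathbb E\,\mathrm{He}_4(X)=\mathcal C$. Thus $\mathbb Eg(X)=\beta$ and $\mathbb Eg(Z)=0$. Lemma 6(b), with $P=I$ and with $P=0$, gives
$$\|g(X)-\beta\|_{L^4}+\|g(Z)\|_{L^4}\le C .$$

Chebyshev's inequality for the set $\{g>\beta/2\}$ yields
$$d_{TV}(X,Z)\ge1-C/\beta^2\ge1-Cn^2/\kappa^2 .$$
This proves the last assertion of the theorem. It also gives the lower bound when $\beta$ exceeds a large absolute constant.

Otherwise $\|g(X)\|_{L^4}\le C$. Let $\mu$ be the law of $X$. By Cauchy–Schwarz, (19) applied to $g^2$, and (20),
$$\beta^2\le2\,d_{TV}(X,Z)\int g^2\,d|\mu-\gamma|\le C\,d_{TV}(X,Z)\,d_H(X,Z)\le C\,\frac\kappa n\,d_{TV}(X,Z).$$
Hence $d_{TV}(X,Z)\ge c\kappa/n$. ∎

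### Proof of Corollary 4

By Theorem 3, convergence requires $\kappa=o(n)$. By (3), this forces $k=o(n^{3/2})$.

Conversely, let $k=o(n^{3/2})$. A uniformly chosen set of $k$ entries contains $j$ given positions with probability at most $(k/n^2)^j$. Hence
$$\mathbb E\kappa^2\le k+2k^2/n+k^4/n^4=o(n^2),$$
and Theorem 3 applies.

A uniformly chosen subspace is spanned by independent Gaussian matrices $\mathsf G_1,\dots,\mathsf G_k$. The standard lower bound on the smallest singular value of an $n^2\times k$ Gaussian matrix gives $P_V\preceq4n^{-2}\sum_i\mathsf G_i\otimes\mathsf G_i$ with probability $1-o(1)$. Expand $\mathbb E\,\nu(\sum_i\mathsf G_i\otimes\mathsf G_i)^4$ by (10).

- If some index of a term occurs exactly once, integrate that matrix first. The term is then at most $n\,\mathbb E\|\mathsf G\|^6\le Cn^4$.
- There are at most $3k^2$ other terms, and each is at most $n^2\,\mathbb E\|\mathsf G\|^8\le Cn^6$.

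By monotonicity of $\nu$, we get $\kappa^2=O(k^4/n^4+k^2/n^2)=o(n^2)$ in probability. Theorem 2 applies. ∎
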